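# A short proof of the monoidal categorification theorem for the categories $\mathscr C_{\mathfrak g}^{[a,b]}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashiwara, Kim, Oh and Park proved that the categories $\mathscr C^{[a,b]}_{\mathfrak g}$ are monoidal categorifications of cluster algebras, with a $\Lambda$-admissible seed for every admissible chain of $i$-boxes. We give a short proof of their theorem in untwisted type $ADE$, for all finite and infinite intervals. The main point is that the mutated modules never have to be constructed. A division lemma in the Grothendieck ring shows that the numerical condition $\Lambda B=-2I$ forces them to exist.

## 1. Introduction

### The theorem

Let $U_q'(\mathfrak g)$ be a quantum affine algebra of untwisted type $ADE$, and let $\mathscr C_{\mathfrak g}$ be its category of finite-dimensional integrable modules. Let $(C_{ij})_{i,j\in I}$ be the finite Cartan matrix, and write $i\sim j$ if $C_{ij}=-1$. Two simple modules *commute* if their tensor product is simple. A simple module is *real* if it commutes with itself.

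Fix an admissible sequence $(i_k,t_k)_{k\in\mathbb Z}$ in $I\times\mathbb Z$, as in [KKOP0]. Call $i_k$ the *colour* of $k$, and let $k^+$ and $k^-$ be the next and previous integers of that colour. Admissibility means:

- $t_k$ has the parity of the distance from $i_k$ to a fixed Dynkin vertex, and $t_{k^+}=t_k+2$;
- $t_k>t_{k'}$ whenever $k>k'$ and $i_k\sim i_{k'}$;
- any $\ell(w_0)$ consecutive colours form a reduced word for $w_0$.

Put $V[k]=V(\varpi_{i_k})_{(-q)^{t_k}}$. Let $\mathscr C^{[a,b]}$ be the smallest full subcategory that contains $\mathbf 1$ and the $V[k]$, $k\in[a,b]$, and is stable under subquotients, extensions and tensor products.

A *box* (an $i$-box in [KKOP0]) is a finite interval $[c,d]$ with $i_c=i_d$. Its colour is $i_c$, and its module is
$$M[c,d]=\operatorname{hd}\bigl(V[d]\otimes V[d^-]\otimes\cdots\otimes V[c]\bigr).$$

An *admissible chain* $\mathfrak C$ is specified by its envelope. This is a finite or infinite sequence of intervals $\emptyset=J_0\subset J_1\subset J_2\subset\cdots$ with $|J_s|=s$. The $s$-th box of $\mathfrak C$ is the largest box in $J_s$ whose colour is that of the element of $J_s\setminus J_{s-1}$. The *range* of $\mathfrak C$ is $\bigcup J_s$, and $M(\mathfrak C)$ is the family of modules of its boxes.

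A *monoidal seed* $\mathscr S=((M_j),B)$ consists of pairwise commuting real simple modules and an integer matrix $B=(b_{jk})$. The columns of $B$ are indexed by the exchangeable indices and have finite support, and the principal part is skew-symmetric. Write $[r]_+=\max(r,0)$. Call $\mathscr S$ *compatible* if
$$\sum_l\Lambda(M_j,M_l)\,b_{lk}=-2\delta_{jk}\qquad\text{for all }j\text{ and all exchangeable }k,\tag{1}$$
where $\Lambda$ is the $R$-matrix invariant recalled in §2. It is *$\Lambda$-admissible* if, in addition, for each exchangeable $k$ the category contains a simple module $M_k'$ commuting with all $M_j$, $j\ne k$, and an exact sequence
$$0\to\bigotimes_jM_j^{\otimes[b_{jk}]_+}\to M_k\otimes M_k'\to\bigotimes_jM_j^{\otimes[-b_{jk}]_+}\to0.\tag{2}$$
We write $\mathscr A(\mathscr S)$ for the cluster algebra with initial seed $(([M_j]),B)$. Frozen variables are not inverted.

**Theorem A** (the main theorem of [KKOP0]). *Let $\mathfrak C$ be an admissible chain with range $[a,b]$, where $-\infty\le a\le b\le+\infty$. There is a $\Lambda$-admissible monoidal seed $\mathscr S$ in $\mathscr C^{[a,b]}$ such that:*

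1. *its modules are $M(\mathfrak C)$;*
2. *its frozen modules are those of the largest boxes of each colour in $[a,b]$ if the range is finite, and there are none if the range is infinite;*
3. *$K(\mathscr C^{[a,b]})=\mathscr A(\mathscr S)$, and $\mathscr C^{[a,b]}$ is a monoidal categorification of this cluster algebra. More precisely, every seed comes from a $\Lambda$-admissible monoidal seed, and every cluster monomial is the class of a real simple module.*

This includes the categories $\mathscr C^0_{\mathfrak g}$, $\mathscr C^-_{\mathfrak g}$ and $\mathscr C_N$ of Hernandez and Leclerc [HL1, HL2].

### Earlier proofs

Theorem A was announced in [KKOP0] and proved in [KKOP2], for all affine types. That proof has four main components:

- the criterion of [KKOP1, Theorem 6.10], modelled on [KKKO2], which requires a $\Lambda$-admissible seed;
- a construction of all first mutations of one seed, through affine determinantial modules and PBW theory;
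- the cluster structure on $K(\mathscr C^-_{\mathfrak g})$ from [HL2];
- a transfer from $\mathscr C_{\mathfrak g}^-$ to other intervals and chains.

The generalization [KKOP3] builds on [KKOP2]. Qin [Qin1, Qin2, Qin3] obtains monoidal categorifications by another route, using common triangular bases of quantum cluster algebras and graded quiver varieties.

The exchange matrices of chains were determined by Contu [Co], Kashiwara–Kim [KK] and, most directly, Contu–Qin–Wei [CQW]. Sakamoto [S] recently used Laurent families to show that, in the categories of [KKOP2] with finite range, every maximal commuting family of real prime modules carries a $\Lambda$-admissible seed.

### What is new

We remove the existence of first mutations from the hypotheses of the criterion.

**Theorem B.** *Let $\mathscr C\subset\mathscr C_{\mathfrak g}$ be a full monoidal subcategory stable under subquotients and extensions. Let $\mathscr S$ be a finite compatible monoidal seed in $\mathscr C$ whose classes are algebraically independent, and suppose $K(\mathscr C)=\mathscr A(\mathscr S)$. Then $\mathscr S$ is $\Lambda$-admissible, every seed of $\mathscr A(\mathscr S)$ comes from a $\Lambda$-admissible monoidal seed, and every cluster monomial is the class of a real simple module.*

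The new ingredient is Lemma 3. With Theorem B in hand, commutation and compatibility need to be checked for just one chain, where both are easy. Everything else takes place in a polynomial ring.

We use none of the four components above, and no result of [KKOP0]. We also need no quiver Hecke algebras, quiver varieties or triangular bases. The inputs, all listed in §2, are the Laurent phenomenon and general facts on $R$-matrices and $q$-characters. We do not treat the later extensions of Theorem A to other affine types.

## 2. The facts we use

### Cluster algebras

Mutation at $k$ is given by
$$x_kx_k'=\prod_jx_j^{[b_{jk}]_+}+\prod_jx_j^{[-b_{jk}]_+},$$
$$b'_{jl}=\begin{cases}-b_{jl}&\text{if }k\in\{j,l\},\\ b_{jl}+[b_{jk}]_+[b_{kl}]_+-[-b_{jk}]_+[-b_{kl}]_+&\text{otherwise.}\end{cases}\tag{3}$$

**(L)** In any seed, each element of the cluster algebra is an integer Laurent polynomial in which no frozen variable has a negative exponent [FZ1, Theorem 3.1], [FZ2, Proposition 11.2].

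### $R$-matrices

The following facts are from [KKKO1, §3] and [KKOP1, §§2–3]. Let $M,N$ be nonzero subquotients of tensor products of simple modules. The renormalized $R$-matrix gives an integer $\Lambda(M,N)$ and a nonzero morphism $\mathbf r_{M,N}\colon M\otimes N\to N\otimes M$. Equalities between these morphisms are understood up to nonzero scalars.

**(R1)** If $N'$ is a nonzero subquotient of $N$, then $\Lambda(M,N)-\Lambda(M,N')\in2\mathbb Z_{\ge0}$. The difference is zero exactly when the map $M\otimes N'\to N'\otimes M$ induced by $\mathbf r_{M,N}$ is nonzero. (It is twice the order of vanishing at $z=1$ of the induced renormalized $R$-matrix.) The same holds in the first variable.

**(R2)** If $X$ is simple, then $\Lambda(X,-)$ and $\Lambda(-,X)$ are additive on tensor products, and
$$\mathbf r_{X,M\otimes N}=(M\otimes\mathbf r_{X,N})(\mathbf r_{X,M}\otimes N),\qquad \mathbf r_{M\otimes N,X}=(\mathbf r_{M,X}\otimes N)(M\otimes\mathbf r_{N,X}).$$

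**(R3)** For simple $M,N$, the number $\mathfrak d(M,N)=\frac12(\Lambda(M,N)+\Lambda(N,M))$ is a nonnegative integer. If one of them is real, it vanishes exactly when they commute.

**(R4)** If $M,N$ are simple and one is real, the image $M\nabla N$ of $\mathbf r_{M,N}$ is simple. It is the head of $M\otimes N$ and the socle of $N\otimes M$. For real $M$, the maps $N\mapsto M\nabla N$ and $N\mapsto N\nabla M$ are injective on isomorphism classes.

By (R2), (R3) and induction, a tensor product of pairwise commuting real simple modules is real and simple.

### $q$-characters

Write $Y_k=Y_{i_k,t_k}$ for the usual $q$-character variables, and $L(m)$ for the simple module with highest monomial $m$. Thus $V[k]=L(Y_k)$. A Laurent monomial is *dominant* if its exponents are nonnegative.

For each $j\sim i_k$, admissibility gives exactly one $s$ of colour $j$ between $k$ and $k^+$, and it has $t_s=t_k+1$. So the usual root monomial $A_{i_k,t_k+1}$ is
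$$A_k=Y_kY_{k^+}\prod_{k<s<k^+,\ i_s\sim i_k}Y_s^{-1}.\tag{4}$$

For a finite interval $J$, put $m_i(J)=\prod_{k\in J,\ i_k=i}Y_k$ and $x_i(J)=[L(m_i(J))]$. The tensor product defining $M[c,d]$ is generated by its highest weight vector [K]. Hence $M[c,d]$ is the Kirillov–Reshetikhin module $L(m_{i_c}([c,d]))$.

**(Q1)** The $q$-character $\chi_q$ is an injective ring homomorphism, so $K(\mathscr C_{\mathfrak g})$ is a commutative domain. For a dominant monomial $m$ in the $Y_k$, the character $\chi_q(L(m))$ is $m$ plus a sum of terms $m\prod A_k^{-n_k}$ with $n_k\ge0$ not all zero [FR, FM]; see also [HL1].

**(Q2)** For $L(m)=M[c,d]$, each of these other terms has $n_d>0$ [N], [H, Lemma 4.4].

**(Q3)** The classical $T$-system [N, H] holds: for a box $[c,d]$ of colour $i$ with $c<d$,
$$x_i([c,d-1])\,x_i([c+1,d])=x_i([c,d])\,x_i([c+1,d-1])+\prod_{j\sim i}x_j([c,d]).$$

**(Q4)** If $L(m)$ and $L(m')$ are real and commute, then $\Lambda(L(m),L(m'))=\mathscr N(m,m')$. Here $\mathscr N$ is the bi-additive form on Laurent monomials given by
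$$\mathscr N(Y_{i,p},Y_{j,s})=\tilde c_{ij}(p-s-1)-\tilde c_{ij}(p-s+1)-\tilde c_{ij}(s-p-1)+\tilde c_{ij}(s-p+1).$$
The $\tilde c_{ij}(u)$ are the coefficients of the inverse quantum Cartan matrix. They vanish for $u\le0$ and satisfy
$$\tilde c_{ij}(u-1)+\tilde c_{ij}(u+1)-\sum_{j'\sim j}\tilde c_{ij'}(u)=\delta_{ij}\delta_{u,0}.$$

Fact (Q4) is proved in the final section of [FO], from the Frenkel–Reshetikhin formula for the universal $R$-matrix on highest weight vectors. Applying the recursion to each of the four terms of $\mathscr N$ gives
$$\mathscr N(Y_l,A_k)=2(\delta_{l,k^+}-\delta_{l,k}).\tag{5}$$

## 3. Mutations exist automatically

The first two lemmas are known; see [GLS] for the first and [KKKO2, KKOP1] for the second. We include their proofs.

**Lemma 1.** *If a Laurent monomial in the variables of a seed belongs to the cluster algebra, then its exponents are nonnegative.*

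*Proof.* For frozen variables this is (L). Suppose an exchangeable $x_k$ has exponent $-r<0$. In the seed mutated at $k$, the element is a Laurent monomial divided by the $r$-th power of a sum of two monomials. Such a sum is not a unit of the integer Laurent ring, contradicting (L). ∎

**Lemma 2.** *Let $M$ be real simple and $N$ simple.*

(a) *If a simple module $X$ commutes with $M$, then*
$$\Lambda(X,M\nabla N)=\Lambda(X,M)+\Lambda(X,N),\qquad\Lambda(N\nabla M,X)=\Lambda(N,X)+\Lambda(M,X).$$
*In particular, $\Lambda(M,M\nabla N)=\Lambda(M,N)$ and $\Lambda(N\nabla M,M)=\Lambda(N,M)$.*

(b) *The element $[M][N]-[M\nabla N]$ is a sum of simple classes $[S]$ with $\Lambda(M,S)\le\Lambda(M,N)-2$. Likewise, $[M][N]-[N\nabla M]$ is a sum of simple classes $[S]$ with $\Lambda(S,M)\le\Lambda(N,M)-2$.*

*Proof.* We prove the first statement of each part. The second is its mirror image.

(a) By (R2),
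$$(\mathbf r_{M,N}\otimes X)\circ\mathbf r_{X,M\otimes N}=\mathbf r_{M\otimes X,N}\circ(\mathbf r_{X,M}\otimes N).$$
This is nonzero because $\mathbf r_{X,M}$ is invertible. So $\mathbf r_{X,M\otimes N}$ induces a nonzero map on $X\otimes(M\nabla N)$, and (R1) and (R2) give the formula. For $X=M$, note that $\Lambda(M,M)=0$ by (R3).

(b) Since $M\otimes M$ is simple, $\mathbf r_{M,M}$ is a scalar. Thus $\mathbf r_{M,M\otimes N}=M\otimes\mathbf r_{M,N}$, which vanishes on $M\otimes\ker\mathbf r_{M,N}$. Apply (R1) to the composition factors of this kernel. ∎

The device of comparing extremal terms in the next proof comes from [KKKO2, §4]. We apply it from both sides at once.

**Lemma 3 (division lemma).** *Let $\mathscr C$ be a subcategory as in Theorem B. Let $M,U,W\in\mathscr C$ be simple, with $M$ real and commuting with $U$ and $W$, and suppose*
$$\Lambda(M,W)=\Lambda(M,U)+2.$$
*Suppose that $[M]\,x=[U]+[W]$ for some $x\in K(\mathscr C)$, and that $[M]$ does not divide $[W]$ in $K(\mathscr C)$. Then $x=[N]$ for a simple module $N$ with $\mathfrak d(M,N)=1$. Moreover $W\simeq M\nabla N$ and $U\simeq N\nabla M$, and there is an exact sequence*
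$$0\to U\to M\otimes N\to W\to0.$$

*Proof.* Write $x=\sum_{N\in\Sigma}c_N[N]$ with distinct simple modules $N$ and nonzero integers $c_N$, which may be negative.

Suppose $N\in\Sigma$ maximizes $\Lambda(M,N)$. By Lemma 2 and the injectivity in (R4), $[M\nabla N]$ occurs once in $[M][N]$ and does not occur in $[M][N']$ for any other $N'\in\Sigma$. It therefore survives in $[M]x$, so $M\nabla N$ is $U$ or $W$. Consequently, for every $N\in\Sigma$,
$$\Lambda(M,N)\le\Lambda(M,W),\quad\text{and equality implies }M\nabla N\simeq W.$$
We have $\Lambda(U,M)=\Lambda(W,M)+2$, so the mirror argument gives
$$\Lambda(N,M)\le\Lambda(U,M),\quad\text{and equality implies }N\nabla M\simeq U.$$
The two right-hand sides add up to $2$. Hence $\mathfrak d(M,N)\le1$ for all $N\in\Sigma$.

If every $N\in\Sigma$ commuted with $M$, then $W$ would be one of the simple modules $M\otimes N$, and $[M]$ would divide $[W]$. So some $N\in\Sigma$ has $\mathfrak d(M,N)=1$. Both inequalities are equalities for this $N$. Thus $M\otimes N$ has head $W$ and socle $U$, and $U\not\simeq W$.

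Any further composition factor $S$ would satisfy both bounds in Lemma 2(b). This would give $\mathfrak d(M,S)\le-1$, which is impossible. Hence the sequence is exact and $[M][N]=[U]+[W]=[M]x$. Cancelling $[M]$ gives $x=[N]$. ∎

**Proof of Theorem B.** Fix an exchangeable $k$. We construct $M_k'$ and show that the mutated seed is again a compatible monoidal seed. The theorem then follows by induction on the number of mutations.

*Existence.* Put $M=M_k$, and let $U$ and $W$ be the left and right terms of (2). They are real, simple, and commute with every $M_j$. Condition (1) says
$$\Lambda(M_j,W)-\Lambda(M_j,U)=2\delta_{jk}.\tag{6}$$
The cluster variable $x_k'$ lies in $K(\mathscr C)$ and satisfies $[M]x_k'=[U]+[W]$. By Lemma 1, $[M]$ does not divide $[W]$. Lemma 3 now gives a simple module $N=M_k'$ of class $x_k'$, with $\mathfrak d(M,N)=1$, together with the sequence (2).

*Commutation.* For $j\ne k$, Lemma 2(a) gives
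$$\Lambda(M_j,W)=\Lambda(M_j,M)+\Lambda(M_j,N),\qquad\Lambda(U,M_j)=\Lambda(N,M_j)+\Lambda(M,M_j).\tag{7}$$
Adding these and using (6) gives $\mathfrak d(M_j,N)=0$. So $N$ commutes with each such $M_j$, and hence with $U$ and $W$.

*Reality.* The class $[M][N]^2=[U\otimes N]+[W\otimes N]$ has length two. If $N\otimes N$ were not simple, it would therefore have a composition factor $S$ with $M\otimes S\simeq U\otimes N$. Then $S$ would commute with $M$, and
$$0=\mathfrak d(M,M\otimes S)=\mathfrak d(M,U\otimes N)=1.$$
So $N$ is real.

*Compatibility.* This is the usual computation of [BZ]. View $(\Lambda(M_j,M_l))$ as a skew form on a lattice with basis $(e_j)$, and put $\beta_l=\sum_jb_{jl}e_j$. Then $\Lambda(e_j,\beta_l)=-2\delta_{jl}$. By (7), the $\Lambda$-matrix of the new family is the matrix of the same form in the basis
$$e_k'=-e_k+\sum_j[-b_{jk}]_+e_j,\qquad e_j'=e_j\quad(j\ne k).$$
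By (3), the new columns $\beta_l'=\sum_jb'_{jl}e_j'$ are $\beta_k'=-\beta_k$ and $\beta_l'=\beta_l+[b_{kl}]_+\beta_k$ for $l\ne k$. Hence $\Lambda(e_j',\beta_l')=-2\delta_{jl}$. The only case that is not immediate is
$$\Lambda(e_k',\beta_l')=2[b_{kl}]_+-2[-b_{lk}]_+=0\qquad(l\ne k).$$
This completes the induction. ∎

## 4. The matrix of a chain

In this section and the next, $[a,b]$ is finite. The boxes of a chain are exactly the largest boxes of each colour in the various $J_s$. Call a box *frozen* if it is the largest of its colour in $[a,b]$, and *exchangeable* otherwise.

We encode a skew-symmetric matrix as a 2-form [GSV] and build it as a sum of local terms, as for double words [BFZ, FG]. The link between chains and such words is due to [CQW].

Let $E$ be the $\mathbb Q$-vector space with basis $(e_\gamma)$ indexed by all boxes. Put $e_i(J)=e_\gamma$ if $\gamma$ is the largest box of colour $i$ in $J$, and $e_i(J)=0$ if there is no such box. Write $e(J)=(e_i(J))_{i\in I}$. On $E^I$, consider the skew-symmetric pairing
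$$\langle f,g\rangle=\tfrac12\sum_{i,j}C_{ij}\,f_i\wedge g_j.$$

For a chain $\mathfrak C$ with range $[a,b]$, let $\varepsilon_s=1$ if $J_s$ extends $J_{s-1}$ to the right, and $\varepsilon_s=-1$ if it extends it to the left. The value of $\varepsilon_1$ is irrelevant, since $e(J_0)=0$. Define a skew-symmetric matrix, indexed by the boxes of $\mathfrak C$, by
$$\Omega(\mathfrak C)=\sum_s\varepsilon_s\langle e(J_s),e(J_{s-1})\rangle=\tfrac12\sum_{\gamma,\eta}b_{\eta\gamma}\,e_\eta\wedge e_\gamma.$$
Let $B(\mathfrak C)$ consist of its exchangeable columns. For an exchangeable box $\gamma$ of colour $i$, reading off coefficients gives
$$\beta_\gamma:=\sum_\eta b_{\eta\gamma}e_\eta=\tfrac12\sum_{s:\ e_i(J_s)=e_\gamma}\ \sum_jC_{ij}\bigl(\varepsilon_{s+1}e_j(J_{s+1})-\varepsilon_se_j(J_{s-1})\bigr).\tag{8}$$

**Lemma 4.** *The pairs $([M(\mathfrak C)],B(\mathfrak C))$, for all chains with range $[a,b]$, are related to one another by mutations.*

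*Proof.* Call two chains related by a *flip* if their envelopes differ in exactly one interval. (These are the box moves of [KKOP0].) A chain with the given range is determined by the word $\varepsilon_2\varepsilon_3\cdots$. Changing its first letter is a flip, and so is interchanging two adjacent distinct letters. These operations connect all words, so it suffices to treat one flip.

Suppose $\mathfrak C$ and $\mathfrak C'$ differ at $J_s$. Then $J_{s+1}=[c,d]$ and $J_{s-1}=[c+1,d-1]$ for some $c<d$. We may assume that $\mathfrak C$ passes through $[c,d-1]$ and $\mathfrak C'$ through $[c+1,d]$. Put
$$f=e([c,d])+e([c+1,d-1]),\qquad g=e([c,d-1]),\qquad g'=e([c+1,d]).$$
Steps $s$ and $s+1$ contribute $\langle f,g\rangle$ to $\Omega(\mathfrak C)$ and $-\langle f,g'\rangle$ to $\Omega(\mathfrak C')$. Therefore
$$\Omega(\mathfrak C)-\Omega(\mathfrak C')=\langle f,g+g'\rangle=\langle f-g-g',\,g+g'\rangle.\tag{9}$$

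If $i_c\ne i_d$, the two chains have the same boxes and $f=g+g'$. So the two pairs coincide.

Suppose $i_c=i_d=i$. Then $\mathfrak C'$ is obtained by replacing the exchangeable box $\gamma=[c,d^-]$ with $[c^+,d]$. Put
$$u=g_i=e_\gamma,\qquad u'=g_i',\qquad p=f_i,\qquad n=\sum_{j\sim i}e_j([c,d]).$$
Only the index $s$ contributes to (8), so $\beta_\gamma=p-n$. The vectors $p$ and $n$ have nonnegative coefficients and disjoint supports. Hence the exchange relation at $\gamma$ is the $T$-system (Q3), and the new variable is $[M[c^+,d]]$.

The vector $f-g-g'$ is concentrated in colour $i$, so (9) equals $(p-u-u')\wedge(u+u'-n)$. Write $\Omega(\mathfrak C)=(p-n)\wedge u+\Omega_0$, where $\Omega_0$ does not involve $u$. Then
$$\Omega(\mathfrak C')=-(p-n)\wedge u'+\Omega_0+p\wedge n.$$
This is the matrix mutation rule (3). ∎

## 5. One compatible seed

Let $\mathfrak C_-$ be the chain with envelope $[b,b]\subset[b-1,b]\subset\cdots\subset[a,b]$. Its modules are
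$$M_k=L(\mu_k),\qquad\mu_k=m_{i_k}([k,b])\qquad(a\le k\le b).$$
The index $k$ is exchangeable exactly when $k^-\ge a$. The dominant-monomial arguments below are of the kind used in [HL1, HL2].

**Lemma 5.**

(a) *$K(\mathscr C^{[a,b]})$ is the polynomial ring over $\mathbb Z$ in the $[V[k]]$, $a\le k\le b$.*

(b) *$(M(\mathfrak C_-),B(\mathfrak C_-))$ is a compatible monoidal seed, and the $[M_k]$ are algebraically independent.*

*Proof.* Let $\mathcal M$ be the set of dominant monomials in $Y_a,\dots,Y_b$. It is well-ordered by the lexicographic order on exponents. We first claim:

$(*)$ *If $m\in\mathcal M$ and $m'=m\prod A_k^{-n_k}$ is dominant, with all $n_k\ge0$, then $a\le k<k^+\le b$ whenever $n_k>0$.*

Among the $k$ with $n_k>0$, take the smallest. By (4), $Y_k$ has negative exponent in the product of the $A^{-1}$'s, so $k\ge a$. Taking instead the one with the largest $k^+$ shows in the same way that $k^+\le b$. This proves $(*)$. It also shows that $m'\in\mathcal M$, and that $m'<m$ unless all $n_k$ vanish.

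(a) By (Q1) and $(*)$, a product of classes $[L(m)]$ with $m\in\mathcal M$ is a sum of such classes. Moreover,
$$\prod_{k=a}^b[V[k]]^{r_k}=\Bigl[L\Bigl(\prod_{k=a}^bY_k^{r_k}\Bigr)\Bigr]+\text{classes with smaller highest monomial in }\mathcal M.$$
So the simple modules of $\mathscr C^{[a,b]}$ are the $L(m)$ with $m\in\mathcal M$. By unitriangularity, the monomials in the $[V[k]]$ form a basis of its Grothendieck ring.

(b) Consider any tensor product of the $M_k$, with repetitions allowed. By (Q2), every term of its $q$-character except the highest has $n_d>0$ for some $d$ with $d^+>b$. By $(*)$, no such term is dominant. Every composition factor contributes a dominant term, so the tensor product is simple.

Thus the $M_k$ are real and commute. The $\mu_k$ are multiplicatively independent, so distinct monomials in the $[M_k]$ are distinct simple classes. This proves algebraic independence.

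Now let $k$ be exchangeable, of colour $i$. Its box is the largest box of colour $i$ in $[r,b]$ exactly when $k^-<r\le k$. So (8) becomes a telescoping sum:
$$\beta_k=\tfrac12\sum_{k^-<r\le k}\sum_jC_{ij}\bigl(e_j([r+1,b])-e_j([r-1,b])\bigr)=D_i-\sum_{j\sim i}D_j,\tag{10}$$
where $D_j=e_j([k+1,b])-e_j([k^-,b])$. In particular, $B(\mathfrak C_-)$ is an integer matrix.

Replace each basis vector by the highest monomial of its box, and sums by products. Then $D_j$ becomes $m_j([k^-,k])^{-1}$, so (4) and (10) give
$$\prod_l\mu_l^{b_{lk}}=A_{k^-}^{-1}.$$
By (Q4) and (5), for every $h\in[a,b]$,
$$\sum_l\Lambda(M_h,M_l)\,b_{lk}=-\mathscr N(\mu_h,A_{k^-})=-2\bigl(\deg_{Y_k}\mu_h-\deg_{Y_{k^-}}\mu_h\bigr)=-2\delta_{hk}.$$
This is (1). ∎

## 6. Proof of Theorem A

### Finite range

Let $K=K(\mathscr C^{[a,b]})$, and let $\mathscr A\subset\operatorname{Frac}K$ be the cluster algebra of the seed in Lemma 5(b). By Lemma 4, every chain with range $[a,b]$ gives a seed of $\mathscr A$. Each $V[k]$ with $k\in[a,b]$ is the first module of such a chain. Hence $K\subset\mathscr A$ by Lemma 5(a).

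For the reverse inclusion we use the two-cluster argument of Geiss, Leclerc and Schröer [GLS].

First, the class $x$ of any module of a chain is irreducible in $K$. Indeed, suppose $x=fg$ with $f,g\in K\subset\mathscr A$. By (L), $f$ and $g$ are units in the Laurent ring of that chain's seed, so they are Laurent monomials up to sign. By Lemma 1 their exponents are nonnegative, so one of them is $\pm1$.

Now let $\mathfrak C_+$ be the chain with envelope $[a,a]\subset[a,a+1]\subset\cdots\subset[a,b]$. Every box of $\mathfrak C_+$ starts at the first element of its colour in $[a,b]$, and no exchangeable box of $\mathfrak C_-$ does. So the exchangeable variables of these two seeds are distinct simple classes. They are therefore pairwise non-associate primes of the polynomial ring $K$.

By (L), any $z\in\mathscr A$ can be written as
$$z=P_-/X_-=P_+/X_+,$$
where $P_\pm\in K$ and $X_\pm$ is a monomial in the exchangeable variables of $\mathfrak C_\pm$. Since $X_-$ and $X_+$ are coprime, $X_-$ divides $P_-$. Hence $z\in K$, and $K=\mathscr A$.

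Theorem B now applies to the seed of $\mathfrak C_-$. It shows that every seed of $\mathscr A$ comes from a $\Lambda$-admissible monoidal seed, and that every cluster monomial is the class of a real simple module. A simple module is determined by its class. So, by Lemma 4,
$$\mathscr S(\mathfrak C)=(M(\mathfrak C),B(\mathfrak C))$$
is one of these monoidal seeds for every chain $\mathfrak C$ with range $[a,b]$. Its frozen modules are the required ones by construction.

### Infinite range

Let $\mathfrak C_n$ be the chain formed by the first $n$ boxes of $\mathfrak C$. Its range is $J_n$, and $\mathscr C^{[a,b]}=\bigcup_n\mathscr C^{J_n}$.

Every colour occurs infinitely often in $[a,b]$, so each box $\gamma$ of $\mathfrak C$ is exchangeable in $\mathfrak C_n$ for large $n$. By (8), its column does not change once it is exchangeable. These columns define a skew-symmetric integer matrix $B(\mathfrak C)$ whose columns have finite support. Thus $\mathscr S=(M(\mathfrak C),B(\mathfrak C))$ is a monoidal seed with no frozen modules, and its classes are algebraically independent.

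Let $F$ be a finite set of indices. By (3), the effect of mutations at indices in $F$, on the variables and on the columns indexed by $F$, depends only on those columns. It is therefore the same in $\mathscr S$ as in any $\mathscr S(\mathfrak C_n)$ in which all of $F$ is exchangeable. Hence
$$\mathscr A(\mathscr S)=\bigcup_n\mathscr A(\mathscr S(\mathfrak C_n))=\bigcup_nK(\mathscr C^{J_n})=K(\mathscr C^{[a,b]}).$$

Finally, take a seed obtained from $\mathscr S$ by finitely many mutations. Each of its cluster monomials involves only finitely many indices. So does each instance of commutation, of (1) and of (2). All the remaining assertions therefore follow from the finite case applied to $\mathfrak C_n$ for large $n$. ∎

**Remark.** Label the index $k$ by $(i,t)=(i_k,t_k)$. Then (10) reads
$$\beta_{(i,t)}=e_{(i,t+2)}-e_{(i,t-2)}+\sum_{j\sim i}\bigl(e_{(j,t-1)}-e_{(j,t+1)}\bigr),$$
with vertices beyond $b$ omitted. This is the Hernandez–Leclerc quiver. The range $[-\infty,0]$ therefore recovers, in type $ADE$, both their cluster structure on $K(\mathscr C_{\mathfrak g}^-)$ and its monoidal categorification.
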